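\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rng}{rng}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\app}{app}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\cut}{cut}
\def\la{\langle}
\def\ra{\rangle}
\def\res{{\upharpoonright}}
\def\cat{{}^\frown}

\title{Prescribed Gaps with Short Extenders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Gitik showed that short extenders below a cardinal $\kappa$ of cofinality $\omega$ suffice to make $2^\kappa$ large. Under his assumptions, or weaker ones, we prove:\\
(1) $2^\kappa$ can be given any value allowed by K\"onig's inequality, singular values included, together with any Easton pattern above $\kappa$, with no change of cofinalities or of bounded subsets of $\kappa$;\\
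(2) the powers of all members of a nowhere stationary set of such cardinals can be prescribed simultaneously.\\
Extenders reaching the next inaccessible of order $n$, for each $n<\omega$, suffice for all values. Extenders reaching the next fixed point of order $n$ suffice for the values below the first inaccessible above $\kappa$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $\kappa=\bigcup_{n<\omega}\kappa_n$. Gitik [Gi2] forces $2^\kappa\ge\lambda$, for any given $\lambda$, from extenders on the $\kappa_n$'s which reach only the next Mahlo cardinal. For $\lambda$ below the first inaccessible above $\kappa$, he needs them to reach only the next fixed point of order $n$.

Later work concentrated on the large cardinal assumption. In [Gi3] he obtained $2^\kappa\ge\lambda$, even with $\kappa$ the first fixed point, assuming that $\{\alpha<\kappa\mid o(\alpha)\ge\alpha^{+\tau}\}$ is unbounded in $\kappa$ for each $\tau<\kappa$. The survey [Gi4] states that finite $\tau$ suffice if GCH may fail below $\kappa$. Other versions of the forcing appear in [Gi5], [Gi6] and [Me].

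Here we ask which power \emph{functions} can be produced from short extenders. Two things are needed beyond an inequality at one cardinal.
\begin{enumerate}
\item[(1)] To reach a singular value, for example one of cofinality $\kappa^+$, we need a sharper count of the new subsets of $\kappa$ than the $\kappa^{++}$-c.c.\ provides.
\item[(2)] To treat a limit of cardinals which have already been treated, we need a construction which does not use GCH below $\kappa$.
\end{enumerate}

Let $C^0$ be the class of fixed points of the $\beth$-function (\emph{Case A}), or the class of inaccessibles (\emph{Case B}). One of the two cases is fixed throughout. Set $C^{k+1}=\{b\in C^k\mid \otp(C^k\cap b)=b\}$. Our assumption on $\kappa$ is
\begin{itemize}
\item[$(*)$] $\kappa$ is the limit of an increasing sequence $\la\kappa_n\mid n<\omega\ra$, and each $\kappa_n$ is the critical point of some $j_n:V\to M_n$ with ${}^{\kappa_n}M_n\subseteq M_n$ and $j_n(\kappa_n)>\ell_n$, where $\ell_n$ is the least element of $C^n$ above $\kappa_n$.
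\end{itemize}
The assumption of [Gi2, Theorem 1] gives $(*)$ in Case B. That of [Gi2, Theorem 2] gives it in Case A, after a shift of indices. Call a cardinal $\lambda$ \emph{admissible for $\kappa$} if $\cf\lambda>\kappa$ and, in Case A only, $(\kappa,\lambda]$ contains no inaccessible.

\medskip\noindent{\bf Theorem 1}\quad{\it Suppose that $\kappa$ satisfies $(*)$ and that $2^\nu=\nu^+$ for $\nu\ge\kappa$. Let $F$ be a nondecreasing cardinal valued function, defined on $\kappa$ and on a set of regular cardinals above $\kappa$. Suppose that $\cf F(\nu)>\nu$ for all $\nu\in\dom F$, and that $F(\kappa)$ is admissible for $\kappa$. Then some cofinality preserving extension has the same bounded subsets of $\kappa$ and satisfies $2^\nu=F(\nu)$ for all $\nu\in\dom F$.}
\medskip

A set $S$ of ordinals is \emph{nowhere stationary} if $S\cap\delta$ is nonstationary in $\delta$ whenever $\cf\delta>\omega$. Discrete sets and countable sets are examples.

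\medskip\noindent{\bf Theorem 2}\quad{\it Assume GCH. Let $S$ be a nowhere stationary set of cardinals satisfying $(*)$. For $\kappa\in S$ let $F(\kappa)$ be admissible for $\kappa$ and below the next member of $S$, if there is one. Then in some cofinality preserving extension every $\kappa\in S$ is a strong limit with $2^\kappa=F(\kappa)$, and GCH holds outside the intervals $[\kappa,F(\kappa))$.}
\medskip

The assumption that $S$ is nowhere stationary cannot be omitted; see \ref{sharp}. The gain over the papers cited is in the conclusions. The assumption of [Gi3] is weaker than $(*)$, and we do not obtain our theorems from it.

We use a new preparation forcing. It stretches the reduced product of the structures below $\kappa$ one cardinal at a time, from the bottom up, in the spirit of Chang's two cardinal theorem. Each step involves a single chain of models, so there are no intersections of models to control. Section 1 describes one step, Section 2 the iteration, and Section 3 shows that the extenders are long enough. Sections 4 and 5 prove the two theorems.

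Several ideas are borrowed. Identifying conditions which realize the same types, and proving a chain condition by reflecting types, come from [Gi1]. The use of the classes $C^n$ goes back to Shelah [Sh], as in [Gi2]. The forcing of Section 4 is a version of that of Gitik and Magidor [Gi-Ma]. The product of Section 5 is modelled on Magidor's iteration [Ma].

We write $q\le p$ when $q$ is stronger than $p$. Sections 1--4 are under the assumptions of Theorem 1.

\section{Going up one cardinal}

For a function $a$ into $\ell_n$ with $|\dom a|<\kappa_n$, let $U_{n,a}$ be the ultrafilter on ${}^{\dom a}\kappa_n$ derived from $j_n$ and $a$. These ultrafilters are $\kappa_n$-complete and commute with restricting and renaming coordinates. If $a(x)\ne a(y)$, then $\{s\mid s(x)\neq s(y)\}\in U_{n,a}$. The embeddings will not be used again.

Let $\mathfrak a_n$ be $\la V_{\kappa_{n+1}},\in\ra$ with constants for $n$, $\kappa_n$ and $\la U_{n,a}\mid a\in{}^{<\kappa_n}\ell_n\ra$. Let $\Pi=\prod_nV_{\kappa_{n+1}}$. A first order statement \emph{holds} of elements of $\Pi$ if it holds of their $n$-th coordinates in $\mathfrak a_n$ for almost all $n$. A \emph{property} is a countable conjunction of such statements.

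\begin{definition}
Let $d\in\Pi$ be a sequence of ordinals with $d(n)\ge\kappa_n$ for almost all $n$.
\begin{enumerate}
\item[(1)] $a\approx_d b$ means that $\forall z\in V_{d+k}\,(\varphi(a,z)\leftrightarrow\varphi(b,z))$ holds for each formula $\varphi$ and each $k<\omega$. We write $\approx$ when $d=\la\kappa_n\mid n<\omega\ra$.
\item[(2)] $D$ is \emph{$d$-good} if the following hold: $V_{d+\omega+1}\cup\{V_{d+\omega+1}\}\subseteq D$; $|D|=|V_{d+\omega+1}|$; ${}^{V_d}D\subseteq D$; and, for each $\varphi$, $\forall\vec y\in D\,(\exists x\,\varphi\to\exists x\in D\,\varphi)$.
\end{enumerate}
\end{definition}

Both are properties. A good $D$ includes each of its elements of size at most $|D|$.

\begin{lemma}\label{real}
\begin{itemize}
\item[\rm(a)] If $a\approx_db$, then for every $a'$ there is $b'$ with $\la a,a'\ra\approx_d\la b,b'\ra$.
\item[\rm(b)] Every $a$ belongs to a $d$-good $D$.
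\item[\rm(c)] If $D$ is $d$-good and $a\in D$, then for every $a'$ there is $b'\in D$ with $\la a,a'\ra\approx_d\la a,b'\ra$.
\end{itemize}
\end{lemma}

\begin{proof}
For (b) take elementary submodels coordinatewise. For (a) and (c) fix $k$. Let $t\in V_{d+k+3}$ record the truth values of the first $k$ formulas at $\la a,a'\ra$, with parameters from $V_{d+k}$. The assertion that $\la a,x\ra$ has record $t$ for some $x$ is a single formula about $a$ and $t$. So it holds of $b$ in (a), and has a witness in $D$ in (c). Now let $k$ tend to infinity slowly enough with $n$.
\end{proof}

We build \emph{terms} from a set of \emph{labels}, using $\emptyset$ and the following operations. Each has value $\emptyset$ when the stated condition fails.
\begin{align*}
\app(f,x)&=f(x)&&\text{if $f$ is a function and $x\in\dom f$,}\\
\low(x,y)&=x&&\text{if $x\in y$,}\\
\cut(x,y,d)&=x&&\text{if $x\in y$, $d$ is an ordinal and $|y|\le|V_{d+\omega+1}|$.}
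\end{align*}
A \emph{string} over a set $X$ is a sequence $\sigma=\la\sigma_n\mid n<\omega\ra$ with $\sigma_n\in{}^{<\kappa_n}X$. A single term is regarded as a constant string. An \emph{assignment} is a map $h$ from at most $\kappa$ labels into $\Pi$. It gives a value $h(\sigma)\in\Pi$ to each string of terms in these labels, by evaluating the entries of $\sigma_n$ at the $n$-th coordinate.

\begin{definition}
A \emph{system} on a set $L$ of labels is a family of assignments such that
\begin{enumerate}
\item[(1)] every subset of $L$ of size $\le\kappa$ is contained in the domain of one of them;
\item[(2)] $h(\sigma)\approx h'(\sigma)$ whenever $h,h'$ are in the family and both sides are defined.
\end{enumerate}
A property holds of finitely many strings if it holds of their values under some, equivalently any, suitable assignment of the family.

The system is \emph{saturated} if the following is true for all properties $\Phi,\Psi$. Suppose that for every $\vec a$ in $\Pi$ with $\Phi(\vec a)$ there is $b\in\Pi$ with $\Psi(\vec a,b)$. Then for all strings $\vec\sigma$ with $\Phi(\vec\sigma)$ there is a term $\tau$ with $\Psi(\vec\sigma,\tau)$.

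A term $S$ \emph{covers} a set $X$ of terms if, for each string $\sigma$ over $X$, it holds that all entries of $\sigma$ belong to $S$.
\end{definition}

In a saturated system we may apply \ref{real} and the usual set theoretic constructions to terms, and we do so freely. For example, if $S$ covers a set of labels, then its closure under the operations covers all terms in those labels.

For the rest of the section fix a regular $\rho>\kappa$ with $\rho^{<\rho}=\rho$, a saturated system with at most $\rho$ labels, and a term $d$ which is an ordinal $\ge\kappa_n$. Fix also a map $k$ from a set $K$ of size $<\rho$ to terms. We order $K\cup\rho^+$ by putting $K$ below the ordinals. We assume one of the following.
\begin{itemize}
\item $d$ is a \emph{bound}: every set of fewer than $\rho$ terms is covered by some $S$ with $|S|\le|V_d|$.
\item This is the \emph{first step}: $\rho=\kappa^+$, $L=\Pi$, the assignments are restrictions of the identity, $d=\kappa_n$ holds, and $K$ is finite.
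\end{itemize}

\begin{definition}\label{Q}
The set $Q$ consists of the partial functions $p\supseteq k$ from $K\cup\rho^+$ to terms, of size $<\rho$, with some ordinals of $\dom p$ designated as \emph{marks}, such that
\begin{enumerate}
\item[(1)] if $\delta$ is a mark, then $p(\delta)$ is $d$-good and covers $\{p(\beta)\mid\beta\in\dom p,\ \beta<\delta\}$;
\item[(2)] at the first step, for every $n$ the terms $p(\beta)$ take at most $\kappa_n$ values at the $n$-th coordinate.
\end{enumerate}
Set $q\le^*p$ if $q\supseteq p$, the marks of $p$ are marks of $q$, and
\begin{enumerate}
\item[(3)] whenever $\beta\in\dom q\setminus\dom p$ is below a mark $\delta$ of $p$, the term $q(\beta)$ is literally $\emptyset$, or $\cut(\tau,q(\gamma),d)$ for some term $\tau$ and some $\gamma\le\delta$.
\end{enumerate}
Set $p\sim p'$ if they have the same domain and marks, and there are terms $S\approx_dS'$, both functions on $V_d$, such that for each string $\sigma$ over $\dom p$ it holds that
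$$\forall i\ \exists z\in V_d\ \big(p(\sigma)(i)=S(z)\wedge p'(\sigma)(i)=S'(z)\big).$$
Finally, $q\le p$ if $q\sim r\le^*p$ for some $r$.
\end{definition}

In both cases the range of a condition is covered by a set of size $\le|V_d|$. At the first step we always modify the maps $\pi$ below at finitely many coordinates, so that $|\pi(n)|\le\kappa_n$ for all $n$. This preserves (2).

\begin{lemma}\label{sim}
The relation $\sim$ is an equivalence. If $p\sim p'$ and $\sigma$ is a string of terms with labels in $\dom p$, then the substituted strings satisfy $p(\sigma)\approx_dp'(\sigma)$. In particular, $\sim$ preserves \ref{Q}(1).
\end{lemma}

\begin{proof}
One formula defines $p(\sigma)$ from $S$, the sequence of relevant $z$'s, and the shapes of the terms. It defines $p'(\sigma)$ from $S'$ and the same parameters, which lie in $V_{d+3}$. This gives the second assertion.

For transitivity let $S,S'$ witness $p\sim p'$ and let $R',R''$ witness $p'\sim p''$. Choose $R$ with $\la S,R\ra\approx_d\la S',R'\ra$. Then $R,R''$ witness $p\sim p''$.
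\end{proof}

\begin{lemma}\label{move}
If $q\le^*p'\sim p$, then $q\le p$. Hence $\le$ is transitive.
\end{lemma}

\begin{proof}
Let $S',S$ witness $p'\sim p$. Let $R'$ be a function on $V_d$ whose range contains $\emptyset$ and covers $\rng q$. Choose $R$ with $\la S',R'\ra\approx_d\la S,R\ra$, and let $\pi$ be the map $R'(z)\mapsto R(z)$. It fixes $\emptyset$ and commutes with $\cut(\cdot,\cdot,d)$. It also sends $p'(\sigma)$ to $p(\sigma)$, entry by entry, for every string $\sigma$ over $\dom p$.

Extend $p$ to a function $r$ on $\dom q$, by recursion on the length of the term $q(\beta)$. If $p$ has no mark above $\beta$, put $r(\beta)=\app(\pi,q(\beta))$. Otherwise apply \ref{Q}(3) to the least such mark, and put respectively
$$r(\beta)=\emptyset\qquad\text{or}\qquad r(\beta)=\cut(\app(\pi,q(\beta)),r(\gamma),d).$$
Given a string over $\dom q$, close it under $\beta\mapsto\gamma$. The result is still a string. At almost every coordinate, induction on terms shows that its $r$-values are the $\pi$-images of its $q$-values. So $q\sim r\le^*p$.
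\end{proof}

\begin{lemma}\label{closed}
\begin{itemize}
\item[\rm(a)] A condition can be $\le^*$-extended by giving the value $\emptyset$ to fewer than $\rho$ new ordinals. Any ordinal above its domain can be given any value, or be made a mark.
\item[\rm(b)] The union of a $\le^*$-descending sequence of length $<\rho$ is a $\le^*$-lower bound, provided at the first step that it satisfies \ref{Q}(2).
\end{itemize}
\end{lemma}

\begin{proof}
(a) For a new mark take a $d$-good $D$ which has a cover of $\rng p$ of size $\le|V_d|$ as an element. The rest is clear.

(b) Let $q$ be the union. Clause (3) is inherited. Let $\delta$ be a mark of a member $p$ of the sequence, $D=p(\delta)$, and let $\sigma$ be a string over the part of $\dom q$ below $\delta$. By (3), each entry of $q(\sigma)$ is obtained from $\emptyset$ or from some $p(\gamma)$, $\gamma\le\delta$, by finitely many operations $t\mapsto\cut(\tau,t,d)$. At least one operation is used if $\gamma=\delta$.

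The $\gamma<\delta$ which occur form a string, so their values lie in $D$ at almost every coordinate. If $t\in D\cup\{D\}$, then $\cut(\tau,t,d)\in D$. Thus all entries of $q(\sigma)$ lie in $D$.
\end{proof}

\begin{lemma}\label{cc}
$\la Q,\le\ra$ satisfies the $\rho^+$-c.c.
\end{lemma}

\begin{proof}
Given $\rho^+$ conditions, put a mark on top of each. By the $\Delta$-system lemma we find two of them, $p$ and $p'$, which agree on $A=\dom p\cap\dom p'$, marks included, and satisfy $A<\dom p\setminus A<\dom p'\setminus A$. We may assume that $p'$ has a least mark $\delta$ outside $A$. Let $D=p'(\delta)$.

Let $S$ be a function on $V_d$ whose range covers $\rng p$. Then $S_0=S\res S^{-1}[D]$ belongs to $D$. Choose $S'\in D$ with $\la S_0,S\ra\approx_d\la S_0,S'\ra$. The map $\pi:S(z)\mapsto S'(z)$ takes its values in $D$ and fixes the points of $D\cap\dom\pi$. Extend $p'$ to $q$ by
$$q(\beta)=\cut(\app(\pi,p(\beta)),D,d)\qquad(\beta\in\dom p\setminus A),$$
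with the marks of both conditions.

Since $D$ covers $p[A]$, we have $q\res\dom p\sim p$. This gives \ref{Q}(1) for the marks of $p$. It holds for the other marks because their values include $D$. Now $q\le^*p'$. Also $q\le^*q\res\dom p\sim p$, so $q\le p$ by \ref{move}.
\end{proof}

\section{Going through limit cardinals}

Put $\lambda=F(\kappa)$ and $\Theta=\lambda^+$. A \emph{stage} is a regular cardinal in $[\kappa^+,\Theta]$. The letters $\rho,\eta$ denote stages, and $\beta^*$ is the least regular cardinal $\ge\beta$. We define an iteration $P_\rho$ and, in $V^{P_\rho}$, a system on a set $L_\rho$. We start with $L_{\kappa^+}=\Pi$.

The step $Q_\rho$ is the forcing of Section 1 for this system, a term $d_\rho$, and a map $k_\rho$ defined on a set $K_{\rho^+}\in V$. Members of the sets $K_\rho$ are called \emph{constants}. Each constant belongs to $K_\rho$ for an interval of stages, which begins at the successor of a stage. We require that $|K_\rho\cup K_{\rho^+}|<\rho$, that $k_\rho$ is the identity on $K_\rho\cap K_{\rho^+}$, and that $d_\rho$ is a bound for $\rho>\kappa^+$.

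These objects are chosen in Section 3. The lemmas below are proved by induction on the stages, assuming that the choices have been made at all earlier steps.

\begin{definition}\label{P}
$P_\rho$ consists of the sequences $p=\la p_\eta\mid\eta<\rho\ra$ of names such that
\begin{enumerate}
\item[(1)] $p\res\eta\Vdash p_\eta\in Q_\eta$ for all $\eta<\rho$;
\item[(2)] for each inaccessible $\mu\in(\kappa,\rho]$ there is $\alpha<\mu$ such that, for $\alpha<\eta<\mu$, $p\res\eta$ forces that $p_\eta$ has no marks and $p_\eta\subseteq k_\eta\cup{\rm id}_\alpha$.
\end{enumerate}
Set $q\le p$ if $q\res\eta\Vdash q_\eta\le p_\eta$ for all $\eta$, and $q\res\eta\Vdash q_\eta\le^*p_\eta$ for all but finitely many $\eta$. The exceptions are called \emph{switches}. Write $q\le^*p$ if there are none, and $q\le^*_\eta p$ if in addition $q\res\eta=p\res\eta$.
\end{definition}

Let $G\subseteq P_\rho$ be generic. We define $L_\rho$ and, for $p\in G$ and $\eta\le\rho$, a partial map $p_{\eta\rho}$ from $L_\rho$ to terms over $L_\eta$. It acts on terms and strings by substitution. The map $p_{\rho\rho}$ is the identity.
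\begin{itemize}
\item If $\rho=\xi^+$ for a stage $\xi$, then $L_\rho=K_\rho\cup\rho$ and $p_{\eta\rho}=p_{\eta\xi}\circ p_\xi$.
\item Let $\rho=\mu^*$ for a limit cardinal $\mu>\kappa$. Consider functions $g\in V$ which choose a possible label at each stage in a final segment below $\mu$. An ordinal below $\mu$, or a constant, is regarded as a constant function. Call $g$ a \emph{thread of $p$} if $p_{\xi\xi'}(g(\xi'))=g(\xi)$ for all sufficiently large stages $\xi\le\xi'<\mu$.

The set $L_\rho$ consists of $K_\rho$, the ordinals which are threads of members of $G$, and, if $\mu$ is singular, all other threads of members of $G$. For a thread $g\in L_\rho$ of $p$, let $p_{\eta\rho}(g)$ be the eventual value of $p_{\eta\xi}(g(\xi))$, if this is defined.
\end{itemize}
By induction $|L_\rho|\le\rho$ and $p_{\eta\rho}=p_{\eta\xi}\circ p_{\xi\rho}$. If $q\le p$ has no switches in $[\eta,\rho)$, then $q_{\eta\rho}\supseteq p_{\eta\rho}$. So a thread of $p$ is a thread of every $q\le p$.

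Say that $q\le^*p$ \emph{above $m$} if the new values of $q_{\kappa^+}$ are $\emptyset$ at all coordinates $n<m$. Any $q\le^*p$ is equivalent to such an extension, whose values at the first step are unchanged at coordinates $n\ge m$. To see this, use the construction of \ref{move} with $\pi$ empty below $m$ and the identity from $m$ on.

\begin{lemma}\label{basic}
Let $\eta\le\rho$ and $p\in P_\rho$.
\begin{itemize}
\item[\rm(a)] Every $q\le p$ is equivalent to some $r\le^*p$.
\item[\rm(b)] For each dense open $D$ there is $q\le^*_\eta p$ such that $\{s\in P_\eta\mid s\cat q\res[\eta,\rho)\in D\}$ is dense below $p\res\eta$.
\item[\rm(c)] Every $\le^*_\eta$-descending sequence of length $<\eta$ has a $\le^*_\eta$-lower bound, provided for $\eta=\kappa^+$ that its union at the first step satisfies \ref{Q}(2).
\item[\rm(d)] $P_\rho$ has a dense subset of size $\le\rho$. It adds no sequences of ordinals of length $<\eta$ to $V^{P_\eta}$. It preserves cofinalities, and GCH from $\kappa$ on.
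\end{itemize}
\end{lemma}

\begin{proof}
For (a), replace $q$ at each switch by a similar condition. For (b), mix the tails provided by (a) along a maximal antichain of $P_\eta$. The antichain has size $\le\eta$, so \ref{P}(2) is preserved. For (c), take names for the unions.

The size of the dense set in (d) is found by counting names. At an inaccessible $\rho$, use the conditions which are equal to $k_\xi\cup{\rm id}_\alpha$ on a final segment, for some $\alpha$. The second assertion follows from (b) and (c). For $\eta=\kappa^+$, sequences of length $<\kappa_m$ are decided by extensions above $m$, and this suffices because $\kappa$ is singular.

So there are no new $\kappa$-sequences, and every $\eta$-sequence, $\eta<\rho$, lies in $V^{P_{\eta^+}}$. The forcing $P_{\eta^+}$ has density $\le\eta^+$ and satisfies the $\eta^+$-c.c., by \ref{cc}. Together with the density of $P_\rho$, this preserves all cofinalities, and GCH at the regular cardinals above $\kappa$. For singular $\mu<\rho$ we have $2^\mu=\mu^{\cf\mu}$, which is computed in an extension by a forcing of size $<\mu$.
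\end{proof}

\begin{lemma}\label{updown}
Let $\eta<\rho$ and $p\in P_\rho$.
\begin{itemize}
\item[\rm(a)] For every $P_\eta$-name $\tau$ for a term over $L_\eta$, there are $q\le^*_\eta p$ and a label $x$ with $q\Vdash q_{\eta\rho}(x)=\tau$.
\item[\rm(b)] For every name $X$ for a subset of $L_\rho$ of size $<\eta$, some $q\le^*_\eta p$ forces that $X\subseteq\dom q_{\eta\rho}$, and that $q_{\eta\rho}\res X$ is the value of a fixed $P_\eta$-name.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By induction on $\rho$ we find, in $V$, labels at all stages in $(\eta,\rho]$ which are sent to one another and finally to $\tau$.

If $\rho=\xi^+$ for a stage $\xi$, choose $x<\xi^+$ forced to be above $\dom p_\xi$, and give it the preceding label, or $\tau$, as its value. If $\rho$ is inaccessible, first get an ordinal label $x$ at a stage $\xi^+$ beyond the $\alpha$ of \ref{P}(2). Then add $x\mapsto x$ at all later steps.

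If $\rho=\mu^+$ with $\mu$ singular, choose a continuous sequence of cardinals cofinal in $\mu$ and starting above $\cf\mu$. Apply the induction hypothesis on its successive intervals. Its limit points are singular, and at each of them, as at $\mu$, the labels chosen so far form a thread. Use this thread as the next label.

(b) By \ref{basic}(b),(d), we may assume that $X$ is a $P_\eta$-name, and the last assertion can be arranged at the end. By mixing, we may also strengthen $p\res\eta$ to decide any one piece of information.

Suppose first that $\eta>\kappa^+$, and use induction on $\rho$. If $\rho=\xi^+$ for a stage $\xi$, give the value $\emptyset$ to the members of $X$ outside $\dom p_\xi$. Then apply the induction hypothesis to the labels occurring in the values of the members of $X$.

Otherwise treat the members $g$ of $X$ one at a time, using \ref{basic}(c). Extend so that $g$ is a thread of the condition from a known stage $\xi>\eta$ on, and apply the induction hypothesis to $g(\xi)$.

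For $\eta=\kappa^+$, first go down to $\kappa^{++}$ and then argue as in the successor case.
\end{proof}

We refer to (a) and (b) as \emph{moving up} and \emph{moving down}. Terms over $L_{\kappa^+}=\Pi$ have values in $\Pi$. So the restrictions of the maps $p_{\kappa^+\rho}$, $p\in G$, to sets of size $\le\kappa$ are assignments.

\begin{lemma}\label{system}
These assignments form a saturated system on $L_\rho$. The maps $p_{\eta\rho}$, $p\in G$, preserve properties.
\end{lemma}

\begin{proof}
By \ref{updown}(b) there are enough assignments, and it suffices to compare the values of a string $\sigma$ under conditions $q\le p$ of $G$. If there is no switch, they are equal. Otherwise let $\eta$ be the last switch. The two conditions move $\sigma$ down to the same string $\sigma'$ at the stage $\eta^+$. By \ref{sim}, $q_\eta(\sigma')\approx p_\eta(\sigma')$ holds at the stage $\eta$, and the induction hypothesis applies.

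For the second assertion, extend $p\res\eta$ within $G$ so as to move $p_{\eta\rho}(\sigma)$ down to the first stage. For saturation, move the given strings down to the first stage, choose a witness in $\Pi$, and move it up.
\end{proof}

It remains to find bounds.

\begin{lemma}\label{easy}
Let $c\in K_\rho$ be a fixed point of the $\beth$-function. Suppose that either $\rho=\eta^+$ and $d_\eta<k_\eta(c)$, or $\rho$ is inaccessible and $d_\eta<k_\eta(c)$ for all large $\eta<\rho$. Then $c$ is a bound at the stage $\rho$.
\end{lemma}

\begin{proof}
In the first case the marks are unbounded in $\eta^+$. Each mark has size $<c$ and covers all labels below it. In the second case move the given set down to a large enough stage, cover it there, and move the cover up.
\end{proof}

Say that a constant $c$ \emph{confines} $d_\eta$ if $d_\eta$ is obtained from some term by finitely many operations $\low(\cdot,t)$, one of the $t$'s being $k_\eta(c)$.

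\begin{lemma}\label{sing}
Let $\mu>\kappa$ be singular and $B\subseteq K_{\mu^+}$. Suppose that for all large $\eta<\mu$ some member of $B$ confines $d_\eta$. Let $e$ be a term at the stage $\mu^+$ which is a regular cardinal. Suppose that for each string over $B$ it holds that every entry $b$ is an ordinal with $|V_{b+\omega+1}|<e$. Then every set of at most $\mu$ terms at this stage is covered by some $S$ with $|S|<e$.
\end{lemma}

\begin{proof}
Let $r\in G$ and $Y\subseteq L_\eta$. The \emph{$(Y,r)$-safe} terms are those generated from $Y\cup\{\emptyset\}$ by the three operations and by the maps
$$t\mapsto\cut(\tau,t,r_{\eta\xi}(d_\xi)),$$
where $\tau$ is an arbitrary term and $\xi\in[\eta,\mu)$ is a stage.

\medskip\noindent{\bf Claim}\quad{\it Let $\kappa^+<\eta\le\rho\le\mu^+$ and $p\in P_\rho$. Let $X$ name a subset of $L_\rho$ of size $<\rho$. Then there are $q\le^*_\eta p$ and a $P_\eta$-name $Y$ for a subset of $L_\eta$ of size $<\eta$, such that $q$ forces the following. If $r\in G$ and $r_\xi\le^*q_\xi$ for all $\xi\in[\eta,\rho)$, then $r_{\eta\rho}(x)$ is $(Y,r)$-safe for every $x\in X$ at which it is defined.}
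\medskip

Call this reducing $X$ to the stage $\eta$. Reductions compose, since substituting safe terms in a safe term gives a safe term. We use induction on $\rho$, for all $\eta$ at once. The case $\rho=\eta$ is trivial.

\smallskip\noindent{\bf Case 1}\quad $\rho=\xi^+$ for a stage $\xi$. By the chain condition, some $\delta<\rho$ is forced to be above $X$ and $\dom p_\xi$. Make it a mark, obtaining $q_\xi$. Let $X'$ be the set of labels occurring in $\rng q_\xi$. By \ref{Q}(3) and induction on terms, each $r_\xi(x)$ with $x\le\delta$ is $(X',r)$-safe. Now reduce $X'$.

\smallskip\noindent{\bf Case 2}\quad $\rho$ is inaccessible. By \ref{basic}(b) we can fix a stage $\xi\in(\eta,\rho)$ with $|X|<\xi$. Move $X$ down to $\xi$ and reduce the set of labels which occur.

\smallskip\noindent{\bf Case 3}\quad $\rho=\nu^+$ with $\nu$ singular. Choose a stage $\xi<\nu$ above $\eta$ and $\cf\nu$. Write $X=\bigcup_{i<\cf\nu}X_i$ with $|X_i|<\xi_i$, for stages $\xi_i\in(\xi,\nu)$. For each $i$ in turn, move $X_i$ down to $\xi_i$ and reduce the labels which occur to the stage $\xi$. By \ref{basic}(c) this reduces $X$ to the stage $\xi$. Then reduce from $\xi$ to $\eta$. The claim is proved.

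\medskip
Let $X$ name a set of at most $\mu$ labels at the stage $\mu^+$. Choose stages $\eta_i$, $i<\cf\mu$, increasing to $\mu$. Take $\eta_0$ above $\kappa^+$ and $\cf\mu$, and so large that the assumption on $B$ applies from $\eta_0$ on. Any condition has a $\le^*_{\eta_0}$-extension $q$ which does the following for every $i$.

First it moves $e$ down to a term $e_i$ at the stage $\eta_i$, and reduces $X$ to a set $Y_i$ at that stage. By \ref{system}, $e_i$ is regular and $|V_{d_{\eta_i}}|<e_i$. So $Y_i\cup\{\emptyset\}$ has a cover $S_i$ of size $<e_i$ which is closed under the three operations and includes each of its elements of size $<e_i$. Then $q$ moves $S_i$ up to a label $g_i$.

Suppose that $q\in G$, and let $\sigma$ be a string over $X$. Choose $r\le q$ in $G$ which moves $\sigma$ down to $\eta_0$. Choose $i$ with $\eta_i$ above all switches between $r$ and $q$. Then $r_{\eta_i\mu^+}(g_i)=S_i$, and the entries of $r_{\eta_i\mu^+}(\sigma)$ are $(Y_i,r)$-safe.

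The constants of $B$ which confine the terms $d_\xi$ used in these entries form a string. By the assumption on $e$ and \ref{system}, at almost every coordinate the values $d$ of all these terms satisfy $|V_{d+\omega+1}|<e_i$. Induction on safe terms now shows that all entries lie in $S_i$. So all entries of $\sigma$ lie in $g_i$.

Finally, move $e$ and $\{g_i\mid i<\cf\mu\}$ down to $\eta_0$, cover the latter set there, and move the cover up. We get $R$ with $|R|<e$ and $g_i\in R$ for all $i$. Then $\bigcup\{t\in R\mid |t|<e\}$ covers $X$ and has size $<e$.
\end{proof}

\section{Staying below the length of the extenders}

We need every inaccessible in $(\kappa,\Theta]$ to have a club consisting of singular cardinals. In Case A there are no such inaccessibles. In Case B we arrange this beforehand, as in [Gi2], by the usual Easton support iteration which adds these clubs above $\kappa$. It is $\kappa^+$-closed and preserves cofinalities and our cardinal arithmetic.

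Call a term $b$ \emph{high} if, for some fixed $m$, the statement $b\in C^{n-m}$ holds. Suppose that this is so and that $d<b$. Then there are terms in $C^{n-m-1}$ between $d$ and $b$. There is also a term $\zeta<b$ of cofinality $|V_d|^+$ which is a limit of elements of $C^{n-m-1}$ above $d$.

We divide the steps into nested intervals, called \emph{blocks}. Each block gets a high constant as its \emph{ceiling}, and smaller blocks get smaller ceilings. A step will lie in only finitely many blocks. Whenever we choose $d_\eta$, it will be below their ceilings $c$, and we tacitly apply $\low(\cdot,k_\eta(c))$ to it for each of them. This does not change its meaning, and makes all these ceilings confine it. At the first stage, $\la\kappa_n\mid n<\omega\ra$ plays the role of a bound.

\begin{lemma}\label{room}
Suppose that the stage $\rho$ has been reached, with a bound $d$. Let $\beta\in(\rho,\Theta]$ be a cardinal, and let $c\in K_{\rho^+}$ be such that $k_\rho(c)$ is high and above $d$. Then the block $[\rho,\beta)$ can be constructed with ceiling $c$, so that $c\in K_{\beta^*}$ is a bound at the stage $\beta^*$.
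\end{lemma}

\begin{proof}
We use induction on $\beta$. Suppose that $c\in C^{n-m}$. All ceilings chosen below are in $C^{n-m-1}$ and below $c$. We keep them as constants up to the stage $\beta^*$. If $\beta$ is inaccessible, they are kept only at the stages below $\beta$.

\smallskip\noindent{\bf Case 1}\quad $\beta=\gamma^+$. If $\gamma$ is singular, apply the induction hypothesis to $\gamma$. If $\gamma=\rho$, put $d_\rho=d$. If $\gamma>\rho$ is regular, construct $[\rho,\gamma)$ with a ceiling $c'>d$ and put $d_\gamma=c'$. In the last two cases \ref{easy} applies.

\smallskip\noindent{\bf Case 2}\quad $\beta$ is singular, of cofinality $\theta$. Choose a continuous sequence of cardinals $\la\gamma_i\mid i\le\theta\ra$ with $\gamma_\theta=\beta$, $\gamma_{i+1}>\gamma_i^+$, and $\gamma_0>\rho,\theta$ regular. Construct $[\rho,\gamma_0)$ with a ceiling $c_0$.

At the stage $\gamma_0$ take $\zeta<c$ of cofinality $c_0^+$ which is a limit of elements of $C^{n-m-1}$. For $0<i<\theta$ choose terms $b_i\in C^{n-m-1}$ above $c_0$, of the form $\low(\cdot,\zeta)$, such that $b_i$ exceeds all entries of every string over $\{b_j\mid 0<j<i\}$. This is possible because these entries are below $\zeta$ and lie in a single cover of size $\le c_0$. Introduce constants $c_i$ with $k_{\gamma_0}(c_i)=b_i$, and let $c_\theta=c$.

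Now construct $[\gamma_i^*,\gamma_{i+1})$ with ceiling $c_{i+1}$, starting from the bound $c_i$. For limit $i\le\theta$, apply \ref{sing} with $B=\{c_j\mid0<j<i\}$ and $e=c_i^+$. It shows that $c_i$ is a bound at the stage $\gamma_i^+$.

\smallskip\noindent{\bf Case 3}\quad $\beta$ is inaccessible. We are in Case B, so $c$ is inaccessible. Let $\la\gamma_i\mid i<\beta\ra$ enumerate a club of singular cardinals above $\rho$. Construct $[\rho,\gamma_0)$ and then the blocks $[\gamma_i^+,\gamma_{i+1})$. At the first step $\eta$ of each, introduce a ceiling above the current bound, using a term of the form $\low(\cdot,k_\eta(c))$.

For limit $i$ we need a bound below $c$ at the stage $\gamma_i^+$. Let $B$ be the set of ceilings of the preceding blocks of this sequence. All entries of strings over $B$ are ordinals below $c$. By \ref{sing} with $e=c$, the set $B$ has a cover $S$ of size $<c$. Take a fixed point $d'<c$ of the $\beth$-function above $\sup(S\cap c)$. By \ref{sing} with $e=(d')^+$, it is a bound. At the stage $\beta$ itself use \ref{easy}.

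\smallskip
The right endpoints decrease as we pass to subblocks, so each step lies in finitely many blocks. Each block contributes fewer than $\eta$ constants to $K_\eta\cup K_{\eta^+}$, and only finitely many at the first step. Thus the requirements of Section 2 are met.
\end{proof}

Apply the lemma to $[\kappa^+,\Theta)$. As the ceiling $c$, take the element whose $n$-th coordinate, for $n>0$, is the least member of $C^{n-1}$ above $\kappa_n$. Then $c^+<\ell_n$ holds, and $c$ is a bound at the stage $\Theta$.

As in Case 2, with $\zeta=c^+$, choose there an increasing sequence of $\lambda$ terms of the form $\low(\cdot,\zeta)$. Let $Z$ be the set of these terms. Then $z\ne z'$ holds for distinct $z,z'\in Z$, and all entries of strings over $Z$ are below $\ell_n$.

\section{Getting a prescribed gap}

Let $P$ be $P_\Theta$ followed by Easton's product [Ea] for the restriction of $F$ to regular cardinals. The second factor is $\kappa^+$-closed. So $P$ preserves cofinalities and adds no $\kappa$-sequences, and the last system remains a system in $V^P$. Extend $\le^*$ to $P$ by using the ordinary order on the second factor.

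\begin{definition}
In $V^P$, let $M$ consist of all $u=\la x,\la a_n,u_n\mid n<\omega\ra\ra$ such that
\begin{enumerate}
\item[(1)] $x\in[Z]^{\le\kappa}$, $a_n\in[x]^{<\kappa_n}$, and each $z\in x$ is in $a_n$ for almost all $n$;
\item[(2)] $u_n$ is a nonempty set of functions from $x$ to $\kappa_n$, all of which agree outside $a_n$;
\item[(3)] for some assignment $h$ of the system and almost all $n$, the set $u_n$ is \emph{$h$-large}, that is,
$$\{s\res a_n\mid s\in u_n\}\in U_{n,\la h(z)(n)\mid z\in a_n\ra}.$$
\end{enumerate}
Set $v\le u$ if $x^v\supseteq x^u$, each member of each $v_n$ extends a member of $u_n$, and $a^v_n\cap x^u=a^u_n$ for almost all $n$.
\end{definition}

Since the $a_n$'s can be enumerated by a string, (3) does not depend on $h$. The conditions of $M$ belong to $V$, and $|M|=\lambda^\kappa=\lambda$.

\begin{lemma}\label{Mcc}
$M$ satisfies the $\kappa^{++}$-c.c.\ and forces $2^\kappa\ge\lambda$.
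\end{lemma}

\begin{proof}
Since $2^\kappa=\kappa^+$, among any $\kappa^{++}$ conditions there are two, $u$ and $u'$, which are isomorphic by a bijection fixing $x\cap x'$. Let $v_n$ consist of all functions $s\cup s'$ with $s\in u_n$, $s'\in u'_n$. It is nonempty, by the isomorphism. With respect to $a_n\cup a_n'$ it is $h$-large for almost all $n$, for any assignment $h$ of the system defined on $x\cup x'$. This gives a common extension.

Any $z\in Z$ can be added to $x$ and to all the $a_n$, and any single $u_n$ can be shrunk to a singleton. So the generic filter determines functions $t_z\in\prod_n\kappa_n$, $z\in Z$. For $z\ne z'$ it is dense to force $t_z(n)\ne t_{z'}(n)$ for almost all $n$.
\end{proof}

Consider pairs $\la p,u\ra\in P*M$ in which $p$ forces that $p_{\kappa^+\Theta}$ is defined on $x^u$, and decides the resulting assignment $h$. The pair has \emph{length $m$} if $u_n$ is a singleton for $n<m$ and is $h$-large for $n\ge m$. A \emph{direct extension} of it is a pair $\la q,v\ra$ of length $m$ such that $q\le^*p$ above $m$, $v\le u$, and $a_n^v\cap x^u=a_n^u$ for all $n\ge m$.

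Assignments grow under direct extensions. Hence, by \ref{basic}(c) and the completeness of the ultrafilters, direct extension is $\kappa_m$-closed on the pairs of length $m$.

A \emph{stem} of $u$ of length $n\ge m$ is an element $s$ of $\prod_{i<n}u_i$. There are fewer than $\kappa_n$ of them. Let $u^s$ be obtained by replacing $u_i$ with $\{s(i)\}$ for $i<n$. We regard $\la p,u^s\ra$ as a pair of length $n$.

\begin{lemma}\label{capture}
Let $\la p,u\ra$ have length $m$.
\begin{itemize}
\item[\rm(a)] Every extension of it in $P*M$ can be strengthened to a direct extension of some $\la p,u^s\ra$.
\item[\rm(b)] Let $\mathcal D$ be a family of fewer than $\kappa_m$ dense open sets. There is a direct extension $\la q,v\ra$ such that, for every $D\in\mathcal D$ and every stem $s$, if $\la q,v^s\ra$ has a direct extension in $D$, then it belongs to $D$.
\item[\rm(c)] Every statement of the forcing language is decided by a direct extension.
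\end{itemize}
\end{lemma}

\begin{proof}
(a) By \ref{basic}(a) and \ref{updown}(b), we may assume that the extension is a pair $\la q,w\ra$ with $q\le^*p$, and that its assignment $h$ is decided. Choose $n\ge m$ such that $w_i$ is $h$-large and $a_i^w\cap x^u=a_i^u$ for $i\ge n$. Shrink $w_i$ to a singleton for $i<n$. Replace $q$ by an equivalent extension of $p$ above $n$. This leaves $h$ unchanged at the coordinates $\ge n$.

(b) We extend directly, in rounds $n=m,m+1,\dots$. In round $n$ consider in turn each $D\in\mathcal D$ and each stem $s$ of length $n$. Let $\la q,v\ra$ be the current pair. If $\la q,v^s\ra$ has a direct extension $\la q',w\ra\in D$, make the following changes. Replace $q$ by $q'$. For $i\ge n$, replace $a^v_i,v_i$ by $a^w_i,w_i$. For $i<n$, keep $a_i^v$ and extend all members of $v_i$ by the values which the unique member of $w_i$ takes on $x^w\setminus x^v$. The stems of length $n$ before and after this change correspond one to one.

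Round $n$ has fewer than $\kappa_n$ steps. At coordinates $i<n$ it only adds constant values to $v_i$, and it adds only $\emptyset$ at the first step of $P$. So at every limit, including the last one, we can take unions and intersect large sets, and \ref{Q}(2) is preserved.

A direct extension of the final $\la q,v^s\ra$ is also a direct extension of the pair at which $D$ and $s$ were considered. So the final pair is as required.

(c) Apply (b) to the set of conditions deciding the statement. Colour each stem $s$ according to whether $\la q,v^s\ra$ forces it, forces its negation, or does neither. Each ultrafilter has completeness greater than the number of stems below it. So we can shrink the $v_n$, $n\ge m$, to large sets on which the colour of a stem depends only on its length. By (a) and (b), some remaining stem decides the statement. All remaining stems of that length decide it the same way, and hence so does the shrunken pair.
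\end{proof}

\begin{proof}[Proof of Theorem 1]
For each $m$, the pairs of length $\ge m$ are dense. By \ref{capture}(c) and closure, $P*M$ adds no bounded subsets of $\kappa$.

Let $f$ name a function from some $\theta<\kappa$ to the ordinals. Apply \ref{capture}(b), with $\kappa_m>\theta$, to the sets of conditions deciding its values. By \ref{capture}(a), below the resulting $\la q,v\ra$ each value is decided by $\la q,v^s\ra$ for some stem $s$ which agrees with $\la t_z\mid z\in x^v\ra$. There are at most $\kappa$ stems. So $\rng f$ is covered by a set of $V$ of size $\kappa$, and $\kappa^+$ is preserved. Together with \ref{Mcc}, this shows that all cofinalities are preserved.

If $f:\omega\to\kappa$, the same argument shows that $f$ is computed from the generic filter, $v$, and the table of values decided by the stems of $v$. There are $\lambda\cdot\kappa^+=\lambda$ possibilities for $v$ and the table. Hence $2^\kappa=\kappa^\omega=\lambda$.

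For $\nu>\kappa$, counting $M$-names shows that $2^\nu$ is the $\lambda^\nu$ of $V^P$. For $\nu\in\dom F$ this is $F(\nu)$.
\end{proof}

Note that if $\dom F=\{\kappa\}$, then GCH holds from $\lambda$ on in the extension.

\section{Doing it at many cardinals}

\begin{definition}
A forcing $B$ is \emph{$\theta$-tame} if it adds no subsets of $\theta$, and there are a nonempty $\theta^+$-closed order $H$ and an order preserving $\pi:H\to B$ such that, for each statement $\varphi$, the set $\{c\mid\pi(c)\text{ decides }\varphi\}$ is dense in $H$.
\end{definition}

A $\theta^+$-closed forcing is $\theta$-tame. So is a two step iteration of $\theta$-tame forcings. For this take the product of $H_0$ with the set of names for elements of $H_1$, ordered as forced by the trivial condition. First extend the name so that it decides $\varphi$, and then decide which way it does so.

Thus the forcing of Theorem 1 is $\theta$-tame for every $\theta<\kappa$. On $P*M$ use the pairs of length $m$, where $\kappa_m>\theta$.

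\begin{lemma}\label{product}
Assume GCH. Let $B_i$, $i<\gamma$, preserve cofinalities and be $\theta_i$-tame, as witnessed by $H_i,\pi_i$. Suppose that the $\theta_i$ are increasing infinite cardinals with $|\prod_{j<i}(B_j\sqcup H_j)|\le\theta_i$. Then there is a $\theta_0$-tame cofinality preserving forcing $R\subseteq\prod_{i<\gamma}(B_i\sqcup H_i)$ such that, for each $\nu$, the value of $2^\nu$ in $V^R$ is the largest of its values in the models $V^{B_i}$.
\end{lemma}

\begin{proof}
Let $R$ consist of the $r$ with $r(i)\in H_i$ for all but finitely many $i$. Call the other coordinates \emph{exceptional}. Extend $\pi_i$ by the identity on $B_i$. Set $r\le s$ if $\pi_i(r(i))\le\pi_i(s(i))$ for all $i$, and $r(i)\le s(i)$ in $H_i$ for all but finitely many $i$. Write $\le_H$ for the coordinatewise order on products of the $H_i$. As a forcing, $R$ is $R_{<i}\times B_i\times R_{>i}$.

Let $r$ have no exceptional coordinates from $m$ on, and let $D_\xi$, $\xi<\sup_i\theta_i$, be dense open sets. There is $r^*$, obtained by $\le_H$-extending $r\res[m,\gamma)$, such that
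\begin{itemize}
\item[$(\dagger)$] if $m\le i<\gamma$, $\xi<\theta_i$, $s\in R_{<i}$, and $s\cat u\in D_\xi$ for some $u\le_Hr^*\res[i,\gamma)$, then $s\cat r^*\res[i,\gamma)\in D_\xi$.
\end{itemize}
Indeed, for each $i$ in turn run through the pairs $\la\xi,s\ra$ and extend the coordinates $\ge i$ when possible. Coordinate $j$ is extended at most $\theta_j$ times. We abbreviate $s\cat r^*\res[i,\gamma)$ to $s\cat r^*$.

Call a dense open $D$ \emph{stable} if the following holds for all $i$, $s\in R_{<i}$, $c\in H_i$ and $u\in R_{>i}$. If $\pi_i(c)$ forces that $s\cat b\cat u\in D$ for some $b$ in the generic filter of $B_i$, then $s\cat c'\cat u\in D$ for some $c'\le c$ in $H_i$.

\medskip\noindent{\bf Claim}\quad{\it If $m=0$ and $D=D_0$ is stable, then $r^*\in D$.}
\medskip

Suppose not. We build $c\le_Hr^*$, coordinate by coordinate, so that for each $i\le\gamma$ no $s\le c\res i$ has $s\cat r^*\in D$. At $i=\gamma$ this contradicts the density of $D$.

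At a limit $i$, a counterexample $s$ is $\le_H$-below $r^*$ on a final segment of $i$. By $(\dagger)$ it gives an earlier counterexample.

Given $c\res i$, choose $c(i)\le r^*(i)$ so that $\pi_i(c(i))$ decides, for each $s\le c\res i$, whether $s\cat b\cat r^*\in D$ for some $b$ in the generic filter. A positive decision would give $s\cat r^*\in D$, by stability and $(\dagger)$. So all decisions are negative, and the construction continues. This proves the claim.

\medskip
The conditions deciding a given statement form a stable set. So $\prod_iH_i$ has the density property required for tameness, and the same is true on every interval of coordinates.

Given a condition, split $R$ at its finitely many exceptional coordinates into single $B_i$'s and the intervals between them. Consider a factor which starts at $i$. If it is $B_i$, it adds no subsets of $\theta_i$. If it is an interval, a $\le_H$-extension decides any given name for such a subset. Also $|R_{<i}|\le\theta_i$. Working from the top factor downwards, we can therefore decide any given name for a subset of $\theta_0$. So $R$ is $\theta_0$-tame. Applying this to $R_{\ge i}$, we see that every subset of $\theta_i$ in $V^R$ lies in $V^{R_{<i}}$.

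We check cofinalities and powers by induction on $\gamma$. The last observation takes care of the cardinals which are at most some $\theta_i$. If $\gamma=i+1$, then above $\theta_i$ the small factor $R_{<i}$ changes nothing over $V^{B_i}$.

Let $\gamma$ be a limit and $\delta=\sup_i\theta_i$. Then $|R|\le\delta^+$. Given a name for a function from $\delta$ to the ordinals, let $D_\xi$ be the set of conditions deciding its value at $\xi$. By $(\dagger)$, below $r^*$ each value is decided by a condition $s\cat r^*$ of the generic filter, with $s\in\bigcup_{i<\gamma}R_{<i}$. So the function is read off from a table of size $\delta$ in $V$. It follows that the regular cardinals above $\delta$ remain regular, and that $2^\nu=\nu^+$ for $\nu\ge\delta$.

Suppose finally that $\delta$ is regular. For a name for an ordinal below $\delta$, the conditions forcing it to be below some fixed ordinal $<\delta$ form a stable set, because $|B_i|<\delta$. Let $f$ name a function from $\theta<\delta$ to $\delta$. Choose $m$ above the exceptional coordinates of a given condition, with $\theta\le\theta_m$. For $s\in R_{<m}$ and $\xi<\theta$, consider the $R_{\ge m}$-name for the value which $s$ forces on $f(\xi)$, or $0$ if there is none. By the claim and closure, one $\le_H$-extension bounds all these names. So $\delta$ remains regular.
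\end{proof}

\begin{proof}[Proof of Theorem 2]
We may assume that $S\ne\emptyset$. We prove by induction on $\otp S$ that, for each infinite $\theta<\min S$, the theorem is witnessed by a $\theta$-tame forcing which adds no bounded subsets of $\min S$. The forcing and its order $H$ will have size below $(\sup F[S])^{+\omega}$.

\smallskip\noindent{\bf Case 1}\quad $S$ has no largest element. Choose a club in $\sup S$ disjoint from $S$, of order type $\omega$ if $\cf(\sup S)=\omega$. It cuts $S$ into nonempty intervals $S_i$, $i<\gamma$, of smaller order type. The values of $F$ on $\bigcup_{j<i}S_j$ are bounded below $\min S_i$, and $\min S_i$ is a limit of inaccessibles.

So we can recursively choose $\theta_i\in[\theta,\min S_i)$ as required in \ref{product}, and a $\theta_i$-tame forcing $B_i$ for $S_i$. Lemma \ref{product} gives the desired $R$. Since $R_{\ge i}$ is $B_i\times R_{>i}$, it adds no bounded subsets of $\min S_i$.

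\smallskip\noindent{\bf Case 2}\quad $\kappa=\max S$. Let $R$ be the forcing for $S\cap\kappa$, trivial if this set is empty. In $V^R$, GCH holds from $\kappa$ on. We check that $V^R$ has the ultrafilters used in Section 1.

If $S\cap\kappa$ is bounded in $\kappa$, then $|R|<\kappa$ and almost all the $j_n$ lift. Otherwise $R$ is as in Case 1, with $\gamma=\omega$. Use $(*)$ at $\min S_n$ to choose a new $\kappa_n\in(\theta_n,\min S_n)$, with an embedding as required in $(*)$ for the index $n$. This embedding lifts to $V^{R_{<n}}$, because $|R_{<n}|<\kappa_n$. The models $V^{R_{<n}}$ and $V^R$ have the same sets of rank below $\min S_n$. So the derived ultrafilters keep their properties in $V^R$.

Now follow $R$ by the forcing of Theorem 1 for $F\res\{\kappa\}$, whose construction did not use GCH below $\kappa$. The two step iteration is $\theta$-tame and is as required.
\end{proof}

\begin{remark}\label{sharp}
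Theorem 2 fails for arbitrary $S$. In Case A, the existence of a proper class of cardinals satisfying $(*)$ is weaker in consistency strength than a strong cardinal. So suppose that there is such a class, that GCH holds, and that there is no inner model with a Woodin cardinal.

Let $\delta$ be a limit of these cardinals with $\cf\delta=\omega_2$. Let $S$ consist of all of them below $\delta$, and let $F(\kappa)=\kappa^{++}$. Then $S$ contains all points of cofinality $\omega$ of some club in $\delta$. In an extension as in Theorem 2, the set $\{\alpha<\delta\mid2^\alpha=\alpha^+\}$ would be both stationary and co-stationary in $\delta$.

Gitik, Schindler and Shelah [Gi-Sc-Sh] proved that this situation, at a singular cardinal of uncountable cofinality, implies that $M_n^\#$ exists for every $n<\omega$. That is impossible in a set generic extension of our model.
\end{remark}

We do not know whether Theorems 1 and 2 hold under the assumption of [Gi3].

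\end{document}
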